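\documentclass[11pt, reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbf H}
\newcommand{\NN}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Recognizing level $O$-sequences of codimension $3$ is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of deciding whether a sequence $\HH=(1,3,h_2,\dots,h_s)$ is the Hilbert function of an Artinian level algebra. Level sequences of codimension $2$ and Gorenstein sequences of codimension $3$ are described by simple inequalities. We show that level sequences of codimension $3$ have no description that can be checked in polynomial time, over any field, unless $\mathrm{P}=\mathrm{NP}$.

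To this end we attach to a system of linear equations in $0/1$ unknowns a unimodal sequence $\HH$ of polynomial size, and prove that
\begin{itemize}
\item[(a)] if the system has a solution, then $\HH$ is the Hilbert function of a level algebra with the weak Lefschetz property, and
\item[(b)] if it has none, then $\HH$ is not level, although any three consecutive entries of $\HH$ occur in a level sequence of the same socle degree and type.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $A=A_0\oplus\cdots\oplus A_s$, with $A_0=k$ and $A_s\neq0$, be a standard graded Artinian $k$-algebra. Its {\em $h$-vector}, or Hilbert function, is
$$
\HH=(h_0,h_1,\dots,h_s),\qquad h_i=\dim_kA_i .
$$
The numbers $h_1$ and $s$ are the {\em codimension} and the {\em socle degree} of $A$. The algebra is {\em level} if no nonzero element of degree less than $s$ is annihilated by $A_1$. In that case $h_s$ is its {\em type} and $\HH$ is a {\em level $O$-sequence}. Level algebras of type $1$ are Gorenstein. We say that $A$ has the {\em weak Lefschetz property} if multiplication by some linear form has maximal rank in every degree.

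Level algebras were introduced by Stanley \cite{St1}, and the basic problem about them is to describe their $h$-vectors. This was done in codimension $2$ by Iarrobino \cite{Ia}, and for Gorenstein algebras of codimension $3$ by Stanley \cite{St2}. Level algebras of codimension $3$ form the next case, and it has remained open. The memoir \cite{GHMS} lists their $h$-vectors for $s\le5$, and for $s=6$ in type $2$. Zanello \cite{Za1} showed that they need not be unimodal, and doubts that a complete list can be found have been expressed in \cite{Za2}.

Many of the known obstructions involve three consecutive entries of $\HH$. Geramita and Lorenzini \cite{GL} determined when the resolution of the lex-segment ideal allows the cancellations that a level algebra requires. Ahn and Shin \cite{AS1,AS2} refined this method in codimension $3$. They proved that $\HH$ is not level if $h_{d-1}>h_d=h_{d+1}$ and $h_d\le 2d+3$, or if $h_{d-1}=h_d<h_{d+1}$ and $h_d\le3d+2$, and that both bounds are sharp. S\"oderberg \cite{So} found inequalities in three consecutive entries which, by \cite{ES}, describe the $h$-vectors of level {\em modules} up to a rational multiple.

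One may hope that further conditions will eventually give a complete criterion in codimension $3$. We show that the problem contains $0/1$ integer programming. Let $n>q\ge1$, let $u_1,\dots,u_n\in\NN^m$ all have coordinate sum $\kappa\geq1$, and let $v\in\NN^m$ have coordinate sum $q\kappa$. We construct, in time polynomial in $m$, $n$ and $\kappa$, a unimodal sequence $\HH(v)=(1,3,\dots)$ such that, over every field,
$$
\HH(v)\text{ is level}\iff v=u_{b_1}+\cdots+u_{b_q}\ \text{ for some } b_1<\dots<b_q
$$
(see Theorem~\ref{T:main}). It follows that
\begin{itemize}
\item[(a)] deciding whether $(1,3,h_2,\dots,h_s)$ is level is NP-hard (Corollary~\ref{C:NP}),
\item[(b)] the same is true for level algebras with the weak Lefschetz property, and
\item[(c)] no test on three consecutive entries rules out any $\HH(v)$ (Proposition~\ref{P:three}).
\end{itemize}
By (a), no criterion that can be checked in polynomial time, as those of Macaulay, Iarrobino and Stanley can, exists unless $\mathrm P=\mathrm{NP}$. Even an exponentially long list of obstructions, each specified and verified in polynomial time, cannot be complete unless $\mathrm{NP}=\mathrm{coNP}$. Statement (b) contrasts with the simple descriptions of the $h$-vectors of Gorenstein algebras \cite{Ha}, and of arbitrary algebras \cite{HMNW}, with the weak Lefschetz property. Complexity has been used in a similar way by Nevo \cite{Ne} to measure the problem of describing $f$-vectors of polytopes.

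The idea is as follows. A long flat stretch in the middle of $\HH$ forces the algebra to come from a zero-dimensional scheme $Z$ in the plane. The first half of $\HH$ is the Hilbert function of $Z$. We choose the second half so that $Z$ must contain a subscheme $Y$ whose dual module grows by $t$ dimensions in each of $N$ consecutive degrees and then stops. The key point (Lemma~\ref{L:steps}) is that the first difference of the Hilbert function of $Y$ is then, up to an error independent of $N$, a step function with integer heights and steps of width $N$. These heights are not prescribed by $\HH$, and they are the unknowns of the integer program. Comparing $Y$ with $Z$ gives the constraints. The argument allows $Z$ to be non-reduced, as it is in the algebras we construct.

Section 2 collects the facts we need about zero-dimensional schemes in the plane. In Section 3 we give a sufficient condition and a necessary condition for a certain family of sequences to be level. In Section 4 we choose members of this family for which the two conditions coincide.

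\section{Background and Preliminary Results}

We write $R=k[x,y,z]$ and $P=k[x,y]$, and $P_{\le j}$ for the space of polynomials of degree at most $j$. Dimensions and duals are taken over $k$. We put $a_+=\max\{a,0\}$ and $\Delta H(j)=H(j)-H(j-1)$, with $H(-1)=0$.

Let $T$ be a finite-dimensional $P$-module and $V\subseteq T$ a subspace. Define
$$
H_V(j)=\dim P_{\le j}V,\qquad \Gamma(V)=\bigoplus_{j\ge0}P_{\le j}V .
$$
Then $\Gamma(V)$ is a graded $R$-module generated in degree $0$. Here $x,y$ act as they do on $T$, and $z$ acts by the inclusions $P_{\le j}V\subseteq P_{\le j+1}V$. In particular $z$ is a nonzerodivisor.

If $I\subset P$ is an ideal of finite colength and $V=k\cdot1\subseteq P/I$, we write $H_I$ for $H_V$. In this case $\Gamma(V)=R/I^h$, where $I^h$ is the homogenization of $I$. If $\bar I$ is the ideal of leading forms of $I$, then
\begin{equation}\label{E:lead}
\Delta H_I(j)=j+1-\dim\bar I_j,\qquad \sum_{j\geq 0}\Delta H_I(j)=\dim P/I .
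\end{equation}

For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $|\lambda|$, let $H_\lambda(j)$ be the number of monomials $x^ay^{i-1}$ of degree at most $j$ with $0\le a<\lambda_i$. Thus
\begin{equation}\label{E:delta}
\Delta H_\lambda(j)=\#\{i\geq 1\mid i-1\le j<\lambda_i+i-1\}.
\end{equation}
We also put $\lambda'(j)=\#\{i\mid\lambda_i>j\}$. A partition is {\em strict} if its nonzero parts are distinct. If $\lambda$ is strict with $c$ parts, then $H_\lambda(j)=\binom{j+2}2$ exactly when $j<c$.

We use the following special case of the theorems of Macaulay and Gotzmann.

\begin{thm}[Theorems 4.2.10 and 4.3.3, \cite{BH}]\label{T:MG}
Let $J\subset R$ be a homogeneous ideal generated in degrees at most $M$, with $\dim(R/J)_M=M$. Then $\dim(R/J)_{M+1}\le M$. If equality holds, then $\dim(R/J)_i=M$ for all $i\ge M$.
\end{thm}

The next lemma is a form of the familiar construction of level algebras from points (see \cite{Bo} and Section 5.2 of \cite{GHMS}).

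\begin{lem}\label{L:dict}
Let $F,G:\NN\ra\NN$ satisfy $F(1)=3$ and $F(j)=G(j)=M$ for all $j\ge M$. Let
$$
\HH=(F(0),\dots,F(M),G(M),\dots,G(0)).
$$
\begin{itemize}
\item[(a)] Suppose that there are an ideal $I\subset P$ of colength $M$ and a subspace $V\subseteq(P/I)^*$ with $H_I=F$ and $H_V=G$. Then $\HH$ is the $h$-vector of a level algebra with the weak Lefschetz property.
\item[(b)] If $k$ is infinite and $\HH$ is level, then such $I$ and $V$ exist.
\end{itemize}
\end{lem}

\begin{proof}
Put $s=2M+1$.

(a) Let $B=R/I^h$, so that $B_i\subseteq P/I$, with equality for $i\ge M$. Put $\fa_i=B_i$ for $i>s$, and
\begin{equation}\label{E:perp}
\fa_i=\{f\in B_i\mid fB_{s-i}\subseteq V^\perp\}=B_i\cap(P_{\le s-i}V)^\perp\qquad(i\le s).
\end{equation}
Then $\fa$ is an ideal, and $A=B/\fa$ is level of socle degree $s$. For $i\le M+1$ we have $P_{\le s-i}V=(P/I)^*$, so $A_i=B_i$. For $i\ge M+1$ we have $\dim A_i=G(s-i)$. Multiplication by $z$ from $A_i$ to $A_{i+1}$ is injective for $i\le M$ and surjective for $i\ge M$.

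(b) Let $A=R/\mathfrak b$ be level with $h$-vector $\HH$, and let $J$ be generated by the forms of degree at most $M$ in $\mathfrak b$. Since $h_M=h_{M+1}=M$, Theorem~\ref{T:MG} gives $\dim(R/J)_i=M$ for $i\ge M$. So the saturation $J'$ of $J$ defines a scheme of length $M$. Such a scheme has Hilbert function $M$ in all degrees $i\geq M-1$, and hence $J'_i=J_i$ for $i\ge M$. If $i<M$, then $J'_iR_{M-i}\subseteq\mathfrak b$, and so $J'_i\subseteq\mathfrak b$ because $A$ is level. Thus $J'\subseteq\mathfrak b$, with equality in degrees at most $M$.

Choose coordinates so that $z$ is a nonzerodivisor on $B=R/J'$. Then $J'=I^h$ for an ideal $I$ of colength $M$ with $H_I=F$. Let $V=A_s^*\subseteq B_s^*=(P/I)^*$. As $A$ is level, the kernel of $B\ra A$ is given by \eqref{E:perp}. Hence $H_V(j)=h_{s-j}=G(j)$ for $j\le M$, and therefore $H_V=G$.
\end{proof}

We shall twice remove the relations of high degree from a module, as follows. Let $S=k[x,z]$.

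\begin{lem}\label{L:cut}
Let $\Gamma$ be a graded $R$-module which is finitely generated over $S$ and on which $z$ is a nonzerodivisor. Its minimal free resolution over $S$ has the form $0\ra F_1\ra F_0\ra\Gamma\ra0$. Suppose that a homogeneous basis of $F_1$ has no element of degree $d+1$, and let $L$ be generated by the basis elements of degree at most $d$. Then $F_0/L$ has a graded $R$-module structure for which $F_0/L\ra\Gamma$ is $R$-linear.
\end{lem}

\begin{proof}
The resolution has length at most one because $\Gamma$ has positive depth. Lift multiplication by $y$ to an $S$-linear map $F_0\ra F_0$ of degree one. This map preserves $F_1$. It also preserves $L$, since $F_1$ and $L$ agree in degrees at most $d+1$.
\end{proof}

The following is a version of a theorem of Davis \cite{Da}. We include a proof that works in every characteristic.

\begin{lem}\label{L:davis}
Let $k$ be infinite, and let $I\subset P$ be an ideal with $H_I=H_\gamma$, where $\gamma$ is strict with $c$ parts. Let $1\le r\le c$, and assume that $r=c$ or $\gamma_r-\gamma_{r+1}\ge3$. Then there is a nonzero $g\in P_{\le r}$ with
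$$
\dim g(P/I)\le\sum_{i>r}\gamma_i .
$$
\end{lem}

\begin{proof}
The least degree of a nonzero element of $I$ is $c$, which settles the case $r=c$. Let $r<c$. After a linear change of $x,y$ we may assume that $\bar I_c$ contains a form not divisible by $x$. Then $1,y,\dots,y^{c-1}$ minimally generate $R/I^h$ over $S$. Comparing Hilbert series, we get
$$
F_0=\bigoplus_{i=1}^cS(-i+1),\qquad F_1=\bigoplus_{i=1}^cS(-\gamma_i-i+1).
$$
Apply Lemma~\ref{L:cut} with $d=\gamma_{r+1}+r\geq c$. The module $F_0/L$ agrees with $R/I^h$ in degrees at most $d$ and is generated in those degrees. Hence $F_0/L=R/J$ with $J\subseteq I^h$. For large $j$,
$$
\dim(R/J)_j=\sum_{i\le r}(j-i+2)+\sum_{i>r}\gamma_i .
$$
The first sum is the Hilbert polynomial of a plane curve of degree $r$. So $J=gJ_1$, where $g$ is a form of degree $r$ and $R/J_1$ has constant Hilbert polynomial $\sum_{i>r}\gamma_i$. Now set $z=1$. The module $g(P/I)$ is cyclic and is annihilated by $J_1$, and the bound follows.
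\end{proof}

The next inequality is modelled on the Lidskii--Wielandt inequalities for the Jordan types of a module, a submodule and the quotient (see \cite{Fu}).

\begin{lem}\label{L:res}
Let $I\subseteq I_1$ be ideals of finite colength in $P$, and let $0\ne g\in P_{\le r}$. Then
$$
\sum_{j\ge0}\big(\Delta H_I(j+r)-r-\Delta H_{I_1}(j)\big)_+\le\dim g(I_1/I).
$$
\end{lem}

\begin{proof}
Multiplying $g$ by a power of $x$, we may assume that $\deg g=r$. Let $J=I_1\cap(I:g)$, so that $\dim I_1/J=\dim g(I_1/I)$. Multiplication by the leading form of $g$ embeds $\bar J_j$ in $\bar I_{j+r}$. By \eqref{E:lead} this gives $\Delta H_I(j+r)-r\le\Delta H_J(j)$. The numbers $\Delta H_J(j)-\Delta H_{I_1}(j)$ are non-negative, and their sum is $\dim I_1/J$.
\end{proof}

Finally, we describe the schemes from which our level algebras are built.

\begin{lem}\label{L:ci}
Let $f_1,\dots,f_l\in k[x]$ be monic and pairwise coprime, let $d_1,\dots,d_l\in\NN$, and let
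$$
P/I=\prod_{i=1}^lP/(f_i,y^{d_i}),\qquad\lambda_r=\sum_{d_i\ge r}\deg f_i\quad(r\ge1).
$$
Then $H_I=H_\lambda$, and $(P/I)^*\cong P/I$ as $P$-modules.
\end{lem}

\begin{proof}
For each $r\ge1$ the ideal $I$ contains $y^{r-1}\prod_{d_i\ge r}f_i$, whose leading form is $x^{\lambda_r}y^{r-1}$. These monomials generate an ideal of colength $|\lambda|=\dim P/I$, so they generate $\bar I$. The last assertion holds because each factor is a complete intersection.
\end{proof}

\begin{rem}\label{R:coprime}
Over any field there are pairwise coprime monic polynomials of prescribed degrees, provided that each prescribed degree $d$ is at least $8$ and occurs at most $d$ times. Over an infinite field, use products of distinct linear factors. Over a finite field there are at least $(2^d-2^{d/2+1})/d\ge d$ monic irreducible polynomials of degree $d$.
\end{rem}

\section{$O$-sequences with the Condition $h_{s-j}=H_\gamma(j)+t\min\{j+1,N\}$}

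Throughout this section, $t\geq1$ and $N\ge2t$ are integers, and $\gamma$ is a strict partition with $c$ parts, where
\begin{equation}\label{E:c}
c\ge2t(t+1)^2N .
\end{equation}
We put $M=|\gamma|+tN$ and
$$
G(j)=H_\gamma(j)+t\min\{j+1,N\}.
$$
For a strict partition $\lambda$ of $M$ with at least $c$ parts, define
$$
\HH(\lambda,\gamma,t,N)=(H_\lambda(0),\dots,H_\lambda(M),G(M),\dots,G(0)).
$$
This is a unimodal sequence with $h_1=3$, $s=2M+1$ and $h_s=t+1$. We begin with a sufficient condition for it to be level.

\begin{pro}\label{P:exist}
Let $f_1,\dots,f_l\in k[x]$ be monic and pairwise coprime, and let $d_i\ge e_i\ge0$ be integers. Suppose that
\begin{itemize}
\item[(a)] $\lambda_r=\sum_{d_i\ge r}\deg f_i$ and $\gamma_r=\sum_{d_i-e_i\ge r}\deg f_i$ for all $r\ge1$, and
\item[(b)] the indices $i$ with $e_i>0$ can be divided into classes $\Lambda_1,\Lambda_2,\dots$ such that $e_i$ has a constant value $\alpha_b$ on $\Lambda_b$, $\sum_{i\in\Lambda_b}\deg f_i=N$ for each $b$, and $\sum_b\alpha_b=t$.
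\end{itemize}
Then $\HH(\lambda,\gamma,t,N)$ is the $h$-vector of a level algebra with the weak Lefschetz property.
\end{pro}

\begin{proof}
Let $T=P/I=\prod_iP/(f_i,y^{d_i})$. By Lemma~\ref{L:ci}, $H_I=H_\lambda$ and $T\cong T^*$. Let $T_1\subseteq T$ be the ideal whose $i$-th component is generated by $y^{d_i-e_i}$. By Lemma~\ref{L:ci} again, $T/T_1=P/I_0$ with $H_{I_0}=H_\gamma$. By the Chinese remainder theorem,
$$
T_1\cong\bigoplus_bP/(g_b,y^{\alpha_b}),\qquad g_b=\prod_{i\in\Lambda_b}f_i,\quad\deg g_b=N .
$$
Let $V_1\subseteq T_1$ be spanned by the elements $1,y,\dots,y^{\alpha_b-1}$ of all the summands. Then $H_{V_1}(j)=t\min\{j+1,N\}$. Put $V=k\cdot1+V_1$.

For $j\ge N-1$ we have $P_{\le j}V_1=T_1$, so $H_V(j)=H_\gamma(j)+tN$. For $j<N-1$ we have $j<c$, so $P_{\le j}$ injects into $T/T_1$, and $H_V(j)=H_\gamma(j)+H_{V_1}(j)$. Hence $H_V=G$, and Lemma~\ref{L:dict} (a) applies.
\end{proof}

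We now show that every level algebra with this $h$-vector has a similar structure. The first step is in the spirit of Gotzmann persistence for modules \cite{Ga}, but has a short direct proof.

\begin{lem}\label{L:split}
Let $k$ be infinite. Let $T$ be a $P$-module generated by a subspace $V$ with $H_V=G$. Then there is a hyperplane $V_1\subset V$ such that, with $T_1=PV_1$,
\begin{itemize}
\item[(a)] $H_{V_1}(j)=t\min\{j+1,N\}$ for all $j$, and
\item[(b)] $T/T_1\cong P/I_0$ for an ideal $I_0$ with $H_{I_0}=H_\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\nu=tN$, so that $N\le\nu<c$. Let $\mathcal N$ be the kernel of $R\otimes V\ra\Gamma(V)$, and let $E$ be the quotient of $R\otimes V$ by the submodule generated by $\mathcal N_\nu$. Then
\begin{equation}\label{E:E}
\dim E_\nu=G(\nu)=\binom{\nu+2}2+\nu .
\end{equation}

Suppose that $E$ has rank $0$. Then the determinant of some $t+1$ elements of $\mathcal N_\nu$ is a nonzero form of degree $(t+1)\nu$ which annihilates $\Gamma(V)$. This gives
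$$
\binom{c+1}2\le G(c-1)\le(t+1)^2\nu c ,
$$
contrary to \eqref{E:c}.

So there is a nonzero homomorphism $\varphi:E\ra R$, homogeneous of some degree $e\ge0$. After dividing by a common factor, we may assume that the forms in $\varphi(V)\subseteq R_e$ have no common factor. If $e\ge1$, then $\varphi(V)$ contains two coprime forms, and so
$$
\dim E_\nu\ge2\binom{\nu+2}2-\dim R_{\nu-e}\ge\binom{\nu+2}2+\nu+1 ,
$$
contrary to \eqref{E:E}. Hence $e=0$. Let $V_1$ be the kernel of $\varphi:V\ra k$.

We have $\mathcal N_\nu\subseteq R\otimes V_1$. Multiplying by powers of $z$, we see that $\mathcal N_j\subseteq R\otimes V_1$ for all $j\le\nu$. For such $j$,
$$
H_{V_1}(j)=G(j)-\binom{j+2}2=t\min\{j+1,N\}.
$$
In particular $P_{\le N}V_1=P_{\le N-1}V_1$. So this space is $T_1$, and (a) holds for all $j$.

The module $T/T_1$ is generated by any element of $V\setminus V_1$. Let $I_0$ be its annihilator. For $j\ge N-1$ we have $H_{I_0}(j)=G(j)-tN=H_\gamma(j)$. Taking $j=N-1$ shows that $I_0\cap P_{\le N-1}=0$, so $H_{I_0}(j)=H_\gamma(j)$ for smaller $j$ as well.
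\end{proof}

The next lemma produces the integer unknowns. What matters is that its error term does not depend on $N$.

\begin{lem}\label{L:steps}
Let $k$ be infinite and let $I_1\subset P$ be an ideal of finite colength. Suppose that $T_1=(P/I_1)^*$ is generated by a subspace $V_1$ with $H_{V_1}(j)=t\min\{j+1,N\}$ for all $j$. Then there is a partition $\alpha=(\alpha_1\ge\alpha_2\ge\cdots)$ of $t$ such that
$$
\sum_{j\ge0}\big(\Delta H_{I_1}(j)-\alpha_{\lfloor j/N\rfloor+1}\big)_+\le7t^4 .
$$
\end{lem}

\begin{proof}
{\bfseries\em Step 1.} We construct a module $K$ supported on a curve. Let $\Gamma=\Gamma(V_1)$. The $k[x,y]$-module $\Gamma/z\Gamma$ is generated by $t$ elements of degree $0$ and has dimension at most $t$ in each degree. Adjoining the generators one at a time gives a filtration with $t$ cyclic quotients $k[x,y]/J_i$. Each of these has dimension at most $t$ in degree $t$, so each $J_i$ contains a nonzero form of degree $t$. After a linear change of $x,y$, none of these $t$ forms is divisible by $x$. Then $\Gamma$ is generated over $S$ by at most $t^2$ elements, all of degree less than $t$.

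Let $0\ra F_1\ra F_0\ra\Gamma\ra0$ be the minimal free resolution over $S$. The Hilbert series of $\Gamma$ is $t(1-\xi^N)/(1-\xi)^2$. Hence $F_1=L\oplus S(-N)^t$, where $L$ is generated in degrees less than $t$ and has rank $\rank F_0-t$. By Lemma~\ref{L:cut}, $K=F_0/L$ is a graded $R$-module. It has rank $t$ over $S$, and $K\ra\Gamma$ is an isomorphism in degrees less than $N$.

\medskip\noindent
{\bfseries\em Step 2.} For a form $f\in R$ put $\mu(f)=\rank_SK/fK$, and let $f$ act on $T_1$ by setting $z=1$. We claim that
\begin{equation}\label{E:approx}
\big|\dim T_1/fT_1-\mu(f)N\big|\le3t^3\qquad\text{if } e=\deg f\le t .
\end{equation}
Write $K/fK=F_0/L'$ and $\theta=\rank F_0\le t^2$. The $S$-module $L'$ has rank $\theta-\mu(f)$ and is generated in degrees less than $2t$. So it contains a free module of the same rank generated in those degrees. It also injects into a sum of $\theta-\mu(f)$ of the summands of $F_0$, by a coordinate projection. Hence
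$$
(\theta-\mu(f))(N-2t)\le\dim L'_{N-1}\le(\theta-\mu(f))N,\qquad
\theta(N-2t)\le\dim(F_0)_{N-1}\le\theta N .
$$
Thus $\dim(K/fK)_{N-1}$ differs from $\mu(f)N$ by at most $2t^3$. On the other hand,
$$
(K/fK)_{N-1}=T_1/fP_{\le N-1-e}V_1,
$$
and $P_{\le N-1-e}V_1$ has codimension $te\le t^2$ in $T_1$. This proves \eqref{E:approx}.

\medskip\noindent
{\bfseries\em Step 3.} We define $\alpha$. For an irreducible form $p\in R$, taken up to scalars, and $i\ge0$, let $\ell(p,i)$ be the length of the localization of $p^iK/p^{i+1}K$ at the prime $(p)$. It is non-increasing in $i$. Rank over $S$ is the multiplicity in dimension two, so the associativity formula for multiplicities gives
\begin{equation}\label{E:assoc}
\mu(p^{i+1})-\mu(p^i)=\ell(p,i)\deg p,\qquad\sum_{p,i}\ell(p,i)\deg p=t .
\end{equation}
In particular, $\ell(p,i)>0$ implies $\deg p^{i+1}\le t$. It also implies $p\ne z$, because $K/zK$ has rank $0$. So we may set $z=1$ and regard such a $p$ as an irreducible element of $P$ of the same degree. For $b\ge1$ put
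$$
g_b=\prod_pp^{\#\{i\,\mid\,\ell(p,i)\ge b\}}\in P,\qquad\alpha_b=\deg g_b .
$$
By \eqref{E:assoc}, $\alpha$ is a partition of $t$.

\medskip\noindent
{\bfseries\em Step 4.} We claim that $g_b$ divides every $f\in I_1$ of degree less than $bN-6t^3$. Suppose not. Then $f=p^if_1$ for some $p$ and $i$ with $p\nmid f_1$ and $\ell(p,i)\ge b$. Let $O=P/I_1$. The cyclic module $p^iO/p^{i+1}O$ is annihilated by $p$ and $f_1$. By B\'ezout's theorem its dimension is at most $\deg p\cdot\deg f_1$. A polynomial acts with the same rank on $O$ and on its dual $T_1$. So \eqref{E:approx} and \eqref{E:assoc} give
$$
\deg p\cdot\deg f_1\ge\dim T_1/p^{i+1}T_1-\dim T_1/p^iT_1\ge bN\deg p-6t^3 .
$$
Hence $\deg f\ge bN-6t^3$, a contradiction.

\medskip

By Step 4 and \eqref{E:lead}, we have $\Delta H_{I_1}(j)\ge\alpha_b$ whenever $t\le j<bN-6t^3$. Therefore
$$
\sum_{j\ge0}\big(\alpha_{\lfloor j/N\rfloor+1}-\Delta H_{I_1}(j)\big)_+\le t^2+6t^3\sum_b\alpha_b\le7t^4 .
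$$
Both $\sum_j\alpha_{\lfloor j/N\rfloor+1}$ and $\sum_j\Delta H_{I_1}(j)$ equal $tN$. So this sum equals the one in the statement.
\end{proof}

Combining these lemmas, we obtain our necessary condition.

\begin{thm}\label{T:nec}
Suppose that $\HH(\lambda,\gamma,t,N)$ is level over some field. Then there is a partition $\alpha$ of $t$ such that
$$
\sum_{j\ge0}\big(\Delta H_\lambda(j+r)-r-\alpha_{\lfloor j/N\rfloor+1}\big)_+\le\sum_{i>r}\gamma_i+7t^4
$$
for $r=c$ and for every $1\le r<c$ with $\gamma_r-\gamma_{r+1}\ge3$.
\end{thm}

\begin{proof}
Extending scalars, we may assume that $k$ is infinite. By Lemma~\ref{L:dict} (b), there are an ideal $I$ with $H_I=H_\lambda$ and a subspace $V$ of $T=(P/I)^*$ with $H_V=G$. Since $G(M)=\dim T$, the space $V$ generates $T$. Let $V_1$, $T_1$ and $I_0$ be as in Lemma~\ref{L:split}, and define $I_1\supseteq I$ by $I_1/I=T_1^\perp$. Then
$$
T_1=(P/I_1)^*\qquad\text{and}\qquad I_1/I\cong(P/I_0)^* .
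$$
Let $\alpha$ be the partition given by Lemma~\ref{L:steps}. For each $r$ as in the statement, Lemma~\ref{L:davis} gives a nonzero $g\in P_{\le r}$ with
$$
\dim g(I_1/I)=\dim g(P/I_0)\le\sum_{i>r}\gamma_i .
$$
Now add the inequalities of Lemmas~\ref{L:res} and \ref{L:steps}, and use $(a+a')_+\le a_++a'_+$.
\end{proof}

\section{$O$-sequences Attached to an Integer Program}

Let $n>q\ge1$. Let $u_1,\dots,u_n\in\NN^m$ all have coordinate sum $\kappa\ge1$, and let $v\in\NN^m$ have coordinate sum $q\kappa$. We denote their coordinates by $u_{b,r}$ and $v_r$ for $1\le r\le m$, and set $u_{b,r}=v_r=0$ for other $r$. Put
\begin{gather*}
\rho=m+1,\qquad\sigma=2n\kappa+1,\qquad a_b=(n-b)\rho\quad(1\le b\le n),\\
t=q+\sum_{b=1}^na_b,\qquad W=12t^4,\qquad N=\sigma\rho W,\qquad C=2t(t+1)^2N .
\end{gather*}
Note that $n\rho\le2t\le W\le N$ and $nN<C$. For $0\le r\le\rho$ define
$$
U_b(r)=W\big(\sigma(\rho-r)+u_{b,r}\big),\qquad D(r)=W\big(q\sigma(\rho-r)+v_r\big),
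$$
and let $U_b(r)=D(r)=0$ for $r>\rho$. Then $U_b(0)=N$, $D(0)=qN$ and $U_b(\rho)=D(\rho)=0$. Finally, define $\lambda$ with $C+n\rho$ parts and $\gamma$ with $C+\rho$ parts by
$$
\begin{array}{rcll}
\lambda_i\ =\ \gamma_i&=&nN+(C+1-i)C&(1\le i\le C),\\[1ex]
\lambda_{C+a_b+r+1}&=&(b-1)N+U_b(r)&(1\le b\le n,\ 0\le r\le m),\\[1ex]
\gamma_{C+r+1}&=&\sum_bU_b(r)-D(r)+D(r+1)&(0\le r\le m).
\end{array}
$$

\begin{lem}\label{L:num}
\begin{itemize}
\item[(a)] Each nonzero part of $\lambda$ or $\gamma$ exceeds the following part by at least $W$.
\item[(b)] $\sum_{i>C+r}\gamma_i=\sum_b\sum_{i\ge r}U_b(i)-D(r)$ for $0\le r\le\rho$.
\item[(c)] $|\lambda|=|\gamma|+tN$.
\end{itemize}
\end{lem}

\begin{proof}
For $0\le r\le m$ we have
\begin{equation}\label{E:gaps}
U_b(r)-U_b(r+1)\ge W(\sigma-\kappa)\ge W,\qquad0\le D(r)-D(r+1)\le Wq(\sigma+\kappa).
\end{equation}
The differences $\lambda_i-\lambda_{i+1}$ equal $C$ for $i\le C$, and
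\begin{equation}\label{E:diff}
\lambda_i-\lambda_{i+1}=U_b(w-1)-U_b(w)\qquad\text{for } i=C+a_b+w,\ 1\le w\le\rho .
\end{equation}
This proves (a) for $\lambda$. Next, $\gamma_{C+1}\le nN$, and for $0\le r\le m$,
$$
\gamma_{C+r+1}-\gamma_{C+r+2}\ge W\big(n(\sigma-\kappa)-q(\sigma+\kappa)\big)\ge W(\sigma-2n\kappa)=W .
$$
This proves (a) for $\gamma$. The sum in (b) telescopes. Taking $r=0$ in (b), we get
$$
|\lambda|-|\gamma|=\rho N\sum_b(b-1)+D(0)=tN.\qedhere
$$
\end{proof}

Thus the assumptions of Section 3 hold with $c=C+\rho$, and we may define
$$
\HH(v)=\HH(\lambda,\gamma,t,N).
$$
Its length and its entries are bounded by a polynomial in $m$, $n$ and $\kappa$, and it can be computed in time polynomial in these numbers. Of the data $\lambda,\gamma,t,N$, only $\gamma$ depends on $v$.

\begin{thm}\label{T:main}
Over any field $k$, the following are equivalent.
\begin{itemize}
\item[(a)] There is $\zeta\in\{0,1\}^n$ with $\sum_b\zeta_b=q$ and $\sum_b\zeta_bu_b=v$.
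\item[(b)] $\HH(v)$ is the $h$-vector of a level algebra with the weak Lefschetz property.
\item[(c)] $\HH(v)$ is a level $O$-sequence.
\end{itemize}
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b). By Remark~\ref{R:coprime}, there are pairwise coprime monic polynomials $f_i\in k[x]$ of degrees $\lambda_i-\lambda_{i+1}$, for $1\le i\le C+n\rho$. Put $d_i=i$, and
$$
e_i=0\ \text{ for } i\le C,\qquad e_i=a_b+\zeta_b\ \text{ for } i=C+a_b+w,\ 1\le w\le\rho .
$$
We check the hypotheses of Proposition~\ref{P:exist}. By \eqref{E:diff}, the degrees of the $f_i$ belonging to a given $b$ add up to $N$. Also $\sum_b(a_b+\zeta_b)=t$. So hypothesis (b) holds.

The formula for $\lambda$ in hypothesis (a) is clear. For $i=C+a_b+w$ we have
$$
d_i-e_i=C+w-\zeta_b\in[C,C+\rho].
$$
This gives the formula for $\gamma_r$ when $r\le C$ or $r>C+\rho$. Since $\sum_b\zeta_bU_b(r)=D(r)$ for every $r\ge 0$, we obtain for $0\le r\le m$
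$$
\sum_{d_i-e_i\ge C+r+1}\deg f_i=\sum_bU_b(r+\zeta_b)=\sum_bU_b(r)-D(r)+D(r+1)=\gamma_{C+r+1}.
$$
So Proposition~\ref{P:exist} applies.

\medskip

(b) $\Rightarrow$ (c) is clear.

\medskip

(c) $\Rightarrow$ (a). Let $\alpha$ be the partition of $t$ given by Theorem~\ref{T:nec}, and put $\zeta_b=\alpha_b-a_b$ for $1\le b\le n$. These are integers, and
\begin{equation}\label{E:budget}
\sum_b\zeta_b\le t-\sum_ba_b=q .
\end{equation}
Fix $0\le r\le\rho$ and put $r'=C+r$. By Lemma~\ref{L:num} (a), the inequality of Theorem~\ref{T:nec} holds for $r'$.

We first replace $\Delta H_\lambda(j+r')$ by $\lambda'(j)$. Suppose that $j\ge n\rho$ and $i_0=\lambda'(j)>r'$. Then $\lambda_{i_0}+i_0-1>j+r'$. As $\lambda$ is strict, $\lambda_i+i-1>j+r'$ for all $i\le i_0$. Moreover $i_0-1<C+n\rho\le j+r'$. By \eqref{E:delta} it follows that $\Delta H_\lambda(j+r')\ge\lambda'(j)$. For $j<n\rho$ we only use that $\lambda'(j)-r'\le n\rho$. Since $7t^4+(n\rho)^2<W$, we conclude that
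\begin{equation}\label{E:cols}
\sum_{j=0}^{nN-1}\big(\lambda'(j)-C-r-\alpha_{\lfloor j/N\rfloor+1}\big)_+<\sum_{i>C+r}\gamma_i+W .
\end{equation}

For $1\le b\le n$ and $0\le j<N$, the definition of $\lambda$ gives
$$
\lambda'\big((b-1)N+j\big)=C+a_b+w_b(j),\qquad\text{where } w_b(j)=\#\{i\ge0\mid U_b(i)>j\}.
$$
For an integer $i$, put $E_b(i)=\sum_{j=0}^{N-1}(w_b(j)-i)_+$. This is a non-increasing function of $i$. For $i\ge0$ there are exactly $U_b(i)$ values of $j$ with $w_b(j)>i$, so
$$
E_b(i)=U_b(i)+U_b(i+1)+\cdots .
$$
By Lemma~\ref{L:num} (b), inequality \eqref{E:cols} becomes
\begin{equation}\label{E:key}
\sum_{b=1}^n\big(E_b(r)-E_b(r+\zeta_b)\big)>D(r)-W\qquad(0\le r\le\rho).
\end{equation}
We use this in three cases.

\medskip\noindent
{\bfseries\em Case 1.} Let $r=\rho$. Then \eqref{E:key} says that $\sum_bE_b(\rho+\zeta_b)<W$. If $\zeta_b<0$, then $E_b(\rho+\zeta_b)\ge E_b(m)=U_b(m)\ge W$. Hence $\zeta_b\geq 0$ for all $b$.

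\medskip\noindent
{\bfseries\em Case 2.} Let $r=0$. Then \eqref{E:key} says that
$$
\sum_b\big(U_b(0)+\cdots+U_b(\zeta_b-1)\big)>qN-W .
$$
The $b$-th term is at most $\zeta_bN$. By \eqref{E:gaps}, it is at most $\zeta_bN-W$ if $\zeta_b\ge2$. Together with \eqref{E:budget}, this shows that $\zeta\in\{0,1\}^n$ and $\sum_b\zeta_b=q$.

\medskip\noindent
{\bfseries\em Case 3.} Let $1\le r\le m$. Now \eqref{E:key} says that $\sum_b\zeta_bU_b(r)>D(r)-W$. Since $\sum_b\zeta_b=q$, this means $\sum_b\zeta_bu_{b,r}>v_r-1$, and so $\sum_b\zeta_bu_{b,r}\ge v_r$.

\medskip

The vectors $\sum_b\zeta_bu_b$ and $v$ both have coordinate sum $q\kappa$. By Case 3 they are equal.
\end{proof}

\begin{cor}\label{C:NP}
Over any field, it is NP-hard to decide whether a given sequence $(1,3,h_2,\dots,h_s)$ is a level $O$-sequence. It is also NP-hard to decide whether it is the $h$-vector of a level algebra with the weak Lefschetz property. Both statements remain true for unimodal sequences with entries written in unary.
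\end{cor}

\begin{proof}
The problem {\sc Exact Cover by 3-Sets} asks whether $q$ members of a given list of $n$ three-element subsets of $\{1,\dots,3q\}$ partition this set. It is NP-complete (Problem SP2, \cite{GJ}). Repeating a subset if necessary, we may assume that $n>q$. Let $u_1,\dots,u_n$ be the indicator vectors of the subsets, and let $v=(1,\dots,1)$, so that $m=3q$ and $\kappa=3$. Then $\HH(v)$ can be written out in time polynomial in $n$. Condition (a) of Theorem~\ref{T:main} says that an exact cover exists.
\end{proof}

The following result shows that the obstruction in Theorem~\ref{T:main} is not a local one.

\begin{pro}\label{P:three}
For every $v$, any three consecutive entries of $\HH(v)$ occur, in the same degrees, in a level $O$-sequence of codimension $3$ with the same socle degree and type.
\end{pro}

\begin{proof}
The sequence $\HH(u_1+\cdots+u_q)$ is level by Theorem~\ref{T:main}. It agrees with $\HH(v)$ in degrees $0,\dots,M+1$.

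For the remaining degrees, let $\lambda^*$ be obtained from $\gamma$ by adding $N$ to each of its first $t$ parts. Choose pairwise coprime monic polynomials $f_0,f_1,\dots,f_c$ with $\deg f_0=N$ and $\deg f_i=\gamma_i-\gamma_{i+1}$ for $i\ge1$, as Remark~\ref{R:coprime} allows. Put $d_0=e_0=t$, and $d_i=i$, $e_i=0$ for $i\ge1$. By Proposition~\ref{P:exist}, $\HH(\lambda^*,\gamma,t,N)$ is level. It agrees with $\HH(v)$ in degrees $M,\dots,2M+1$.
\end{proof}

In particular, every $\HH(v)$ satisfies the three-term conditions of \cite{AS1,AS2,GL,So}.

\begin{exmp}
Let $q=1$, and let $\Sigma$ be any set of at least two vectors in $\NN^m$ with coordinate sum $\kappa$. Take its elements as $u_1,\dots,u_n$. As $v$ runs through all vectors in $\NN^m$ with coordinate sum $\kappa$, the sequences $\HH(v)$ have the same socle degree, type and first half, and $\gamma$ is an injective affine function of $v$. By Theorem~\ref{T:main}, $\HH(v)$ is level exactly when $v\in\Sigma$. So the level members of such a family can form an arbitrary pattern.

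For instance, let $\Sigma=\{(2,0),(0,2)\}$. Then $\HH((2,0))$ and $\HH((0,2))$ are level. The sequence $\HH((1,1))$ is not, although its partition $\gamma$ is the average of the other two.
\end{exmp}

Together with the classical results, Corollary~\ref{C:NP} shows that codimension $3$ is exactly where the classification problem becomes hard.

\begin{thm}
Let $k$ have characteristic zero, and let $\HH=(1,h_1,\dots,h_s)$ be a sequence of positive integers.
\begin{itemize}
\item[(a)] {\rm(\cite{Ia})} If $h_1=2$, then $\HH$ is level if and only if $h_{i-1}+h_{i+1}\le2h_i$ for $1\le i\le s$, where $h_{s+1}=0$.
\item[(b)] {\rm(\cite{St2})} If $h_1=3$ and $h_s=1$, then $\HH$ is level if and only if it is symmetric and the first difference of $(h_0,\dots,h_{\lfloor s/2\rfloor})$ satisfies Macaulay's growth condition.
\item[(c)] If $h_1=3$ and $h_s$ is arbitrary, then deciding whether $\HH$ is level is NP-hard.
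\end{itemize}
\end{thm}

\begin{rem}
The type $t+1$ of $\HH(v)$ grows with the integer program. Our argument therefore does not determine the complexity of the problem for a fixed type, such as type $2$. Nor do we claim that the general problem belongs to NP.
\end{rem}

\end{document}
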